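\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}
\def\la{\lambda}\def\a{\alpha}\def\b{\beta}\def\ga{\gamma}\def\de{\delta}
\def\ka{\kappa}\def\La{\Lambda}\def\ph{\varphi}\def\ep{\varepsilon}\def\om{\omega}
\def\R{\mathbb{R}}\def\O{\mathcal{O}}\def\LL{\mathcal{L}}\def\NN{\widehat N}
\def\p{Painlev\'{e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{Uniform Asymptotics of the Recurrence Coefficients of Generalized Freud Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The recurrence coefficients $\b_n(t;\la)$ associated with the generalized Freud weight
\[w_\la(x;t)=|x|^{2\la+1}\exp(-x^4+tx^2),\qquad \la>-1,\quad x\in\R,\]
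have known expansions in several separate limits. We prove an expansion that is uniform in $n$, $t$ and $\la$ at once. It has one explicit large parameter, an algebraic leading term and an exponentially small remainder after optimal truncation. Near $t=2\sqrt n$ we prove a second expansion, to all orders, in terms of a \p\ transcendent. The two overlap, so for $\la$ bounded away from $-1$ they give $\b_n$ to every order whenever $n+\la+t^2$ is large. We also locate the index beyond which the even and odd coefficients increase.
\end{abstract}

\section{Introduction}
Recurrence coefficients for exponential weights are rarely elementary, and since the work of Freud \cite{Freud} much of their theory has been asymptotic. Freud's conjecture on their growth for the weights $|x|^\rho\exp(-|x|^m)$ was proved by Magnus \cite{Magnus} for even $m$, and by Lubinsky, Mhaskar and Saff \cite{LMS} in general. Complete expansions in the degree were found by Lew and Quarles \cite{LQ} for $m=4$, and by Bauldry, M\'at\'e and Nevai \cite{BMN} for polynomial exponents.

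The monic polynomials $S_n(x;t)$ orthogonal with respect to the \textit{generalized Freud weight}
\begin{equation}\label{weight}
w_\la(x;t)=|x|^{2\la+1}\exp(-x^4+tx^2),\qquad x\in\R,
\end{equation}
where $\la>-1$ and $t\in\R$, satisfy $xS_n=S_{n+1}+\b_n(t;\la)S_{n-1}$. The coefficients are positive for $n\ge1$, with $\b_0=0$, and solve the first discrete \p\ equation \cite{Freud,CJK}
\begin{equation}\label{dPI}
\b_n(\b_{n-1}+\b_n+\b_{n+1}-\tfrac12t)=\ell_n,\qquad \ell_n=\tfrac14[n+(2\la+1)\Delta_n],
\end{equation}
where $\Delta_n=\frac12[1-(-1)^n]$. Clarkson, Jordaan and Kelil \cite{CJK} wrote $\b_n$ in terms of parabolic cylinder functions and expanded it as $t\to\pm\infty$. Clarkson and Jordaan \cite[Theorem 4.1]{CJ} gave an expansion as $n\to\infty$ and proposed the limit $\la\to\infty$ for further study. Their expansion has recently been corrected, and proved to all orders, by Clarkson, Fradi and Jordaan \cite{CFJ}; see also Vanlessen \cite{Van} and Long, Tang and Min \cite{LTM}. In each of these results two of the three variables are fixed.

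When $t^2$ is proportional to $n$ there is a phase transition at $t=2\sqrt n$. For $\la=-\frac12$, Bleher and Its treated the two-cut phase \cite{BI99}, described the transition by the second \p\ equation \cite{BI03}, and joined it to the one-cut phase \cite{BI05}. Claeys, Kuijlaars and Vanlessen \cite{CKV} obtained the first oscillating term in the transition for every fixed $\la>-1$. When $\la$ is also proportional to $n$, the related Laguerre-type ensemble falls under the one-cut theory of Borot and Guionnet \cite{BG}. Adler and Suleimanov \cite{AS} have introduced a ``quasi-stationary surface'' for \eqref{dPI} and constructed formal expansions on it, including one in the transition region; see also \cite{AMM}.

Here we allow $n$, $t$ and $\la$ to vary independently. Throughout we write
\begin{equation}\label{Lambda}
\begin{gathered}
s=\tfrac12t,\qquad \a=\la+\tfrac12,\qquad N=n+\a,\qquad P=(N+s^2)^{1/2},\\
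\La=\la+2+\frac{\big|\,s|s|-N\big|^{3/2}}{P}.
\end{gathered}
\end{equation}
The parameter $\La$ tends to infinity in each of the three limits above. For large $P$ it stays bounded only if $\la$ is bounded and $t=2\sqrt n+\O(n^{-1/6})$. Our main result, Theorem~\ref{main}, is an expansion of $\b_n$ whose relative error after $K$ terms is at most $(CK/\La)^{2K}$, with $C$ an absolute constant. To our knowledge no estimate uniform in all three variables was previously available.

In \S\ref{sec2} we collect the differential equations and comparison lemmas that we need. The main theorem is proved in \S\ref{sec3}. In \S\ref{sec4} we treat the transition region to all orders and show that the two expansions overlap. In \S\ref{sec5} we determine, for large $t$, a monotonicity threshold that was observed numerically in \cite[\S5]{CJ}.

\section{Generalized Freud polynomials}\label{sec2}
Unless stated otherwise, $c$, $C$ and the constants implied by $\O$ are positive and absolute. For a positive function $X$ we put
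\[\LL[X]=2(\ln X)''+\{(\ln X)'\}^2=4(\sqrt X)''/\sqrt X.\]
Equations \eqref{PIV} and \eqref{PIVom} below are known forms of the fourth \p\ equation, cf.~\cite{CJK,CJ14}. We derive them to fix the notation.

\begin{lemma}\label{eqs}
Let $n\ge1$, $\ell=\ell_n$ and $\bar\ell=\frac12(\ell_{n-1}+\ell_{n+1})$. As a function of $t$,
\begin{equation}\label{PIV}
\LL[\b_n]=G(\b_n,t),\qquad G(\b,t)=(\b-s)(3\b-s)-\ell^2/\b^2+4\bar\ell-2\ell.
\end{equation}
For odd $j\ge1$, put $\om=\b_j+\b_{j+1}-s$, $\chi=\b_j-\b_{j+1}$, $\ga=\frac12(\la+1)$ and $\NN=j+\la+1$. Then $\om>0$ and
\begin{gather}
\om'=\om\chi-\ga,\qquad 2\chi'=(\om+s)(3\om+s)-\NN-\chi^2,\label{sys}\\
\LL[\om]=(\om+s)(3\om+s)-\NN-\ga^2/\om^2.\label{PIVom}
\end{gather}
\end{lemma}
\begin{proof}
The norms $h_n=\int S_n^2w_\la\,dx$ satisfy $\b_n=h_n/h_{n-1}$ and $h_n'=(\b_n+\b_{n+1})h_n$. Hence
\begin{equation}\label{volterra}
(\ln\b_n)'=\b_{n+1}-\b_{n-1},
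\end{equation}
and \eqref{dPI} gives, for $n\ge0$,
\[\b_n'=\b_n(\b_n+2\b_{n+1}-s)-\ell_n,\qquad \b_{n+1}'=\ell_{n+1}-\b_{n+1}(\b_{n+1}+2\b_n-s).\]
The sum and difference of these equations, with $n=j$, are \eqref{sys}, and eliminating $\chi$ gives \eqref{PIVom}. Differentiating \eqref{volterra} gives
\[\LL[\b_n]=4\bar\ell-4\bar\b(\bar\b+2\b_n-s),\qquad 2\bar\b=\b_{n-1}+\b_{n+1}=\ell/\b_n-\b_n+s,\]
which is \eqref{PIV}.

For odd $j$, the function $S_j^2w_\la/x$ vanishes at $0$ and $\infty$. Also $S_j'/x=S_j/x^2+(S_j/x)'$, and the last term is a polynomial orthogonal to $S_j$. Integrating the derivative of $S_j^2w_\la/x$ over $(0,\infty)$ therefore gives $\om h_j=\ga\int S_j^2x^{-2}w_\la\,dx>0$.
\end{proof}

The next two lemmas are standard comparison arguments. Part (i) of the first is a bound of Keller--Osserman type \cite{Keller,Oss}.

\begin{lemma}\label{apriori}
Let $X>0$ and $Y$ be smooth functions of $T$, and let $A\ge0$, $k>0$.
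\begin{itemize}
\item[(i)] If $\LL[X]\ge kX-A$ at all points of $[-1,1]$ where $X\ge X_1$, then $X(0)\le\max\{X_1,(A+32)/k\}$.
\item[(ii)] There is $T_*\in(-L,L)$ with $X(T_*)\le X(0)$ and $\LL[X](T_*)\ge-\pi^2/L^2$.
\item[(iii)] If $2Y'+Y^2\le A^2$ on $[-1,1]$, then $|Y(0)|\le A+4$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) At a maximum of $(1-T^2)\sqrt X$ we have $\LL[X]\le32(1-T^2)^{-2}$ and $X(0)\le(1-T^2)^2X$.

(ii) Let $T_*$ minimize $\sqrt X/\cos(\pi T/2L)$.

(iii) If $Y(0)<-A-4$, then $y=-\frac12(Y+A)$ satisfies $y(0)>2$ and $y'\ge y^2$, so it blows up before $T=1$. For the other sign consider $-Y(-T)$.
\end{proof}

\begin{lemma}\label{linear}
Suppose that $2y''+py'-qy=f$ on $[-L,L]$, where $|p|\le A$, $q_0\le q\le A^2$ and $0<q_0\le1\le A$. Then
\[|y(T)|\le q_0^{-1}\sup|f|+2\max|y(\pm L)|\,e^{-\nu(L-|T|)},\qquad \nu=q_0/(A+2).\]
On any subinterval of length $1/(2A)$ we have $\sup|y'|\le CA(\sup|y|+\sup|f|)$.
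\end{lemma}
\begin{proof}
Since $2\nu^2+A\nu\le q_0$, the maximum principle bounds $|y|$ by
\[q_0^{-1}\sup|f|+\max|y(\pm L)|\cosh(\nu T)/\cosh(\nu L).\]
For the second claim, substitute the equation into $\sup|y'|\le4A\sup|y|+\sup|y''|/(2A)$.
\end{proof}

\section{Asymptotic properties of the recurrence coefficients as \boldmath{$\La\to\infty$}}\label{sec3}
\subsection{The algebraic approximation}
We use three scales derived from \eqref{Lambda}:
\[\ka=(\La/P^2)^{1/3},\qquad \de=\ka P,\qquad r=\ka^2P.\]
They satisfy $\de r=\ka\de^2=\La$, $\de^3=\La P$ and $\big|s|s|-N\big|\le\de^2$. Since $N>\frac12$, we have $1<\La\le3P^2$ and so $\ka<2$.

Consider the period-two version of \eqref{dPI},
\begin{equation}\label{alg}
U(U+2V-s)=\tfrac14n,\qquad V(V+2U-s)=\tfrac14(n+2\a).
\end{equation}
The first equation gives $V$ as a function of $U$. As $U$ increases from $0$ to the zero of this function, the left side of the second equation goes from $\infty$ to $0$. So positive solutions exist, and \textit{we choose the one with the least $U$}. Put
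\[(B,\bar B)=(U,V)\quad\text{for $n$ even},\qquad (B,\bar B)=(V,U)\quad\text{for $n$ odd},\]
\[W=U+V-s,\qquad d=V-U,\qquad M=W+U+V,\qquad D=M^2-4UV.\]
Then $B$ lies on a sheet of the surface of \cite{AS}. For $\la=-\frac12$ we recover the classical expressions: $U,V=\frac14(t\mp\sqrt{t^2-4n})$ if $t>2\sqrt n$, and $U=V=\frac1{12}(t+\sqrt{t^2+12n})$ otherwise.

\begin{lemma}\label{algebra}
We always have $|W|\le Cr$, $|d|\le C\de$ and $M\le CP$. If $\La$ exceeds an absolute constant, then also
\[M\ge cP,\qquad c\de^2\le D\le C\de^2,\qquad W\ge-Cr/\La,\qquad d\ge-C\de/\La.\]
\end{lemma}
\begin{proof}
Let $Z=U+V>|d|$. The difference and sum of \eqref{alg} are
\begin{equation}\label{Wd}
Wd=\tfrac12\a,\qquad (W+s)(3W+s)-d^2=N.
\end{equation}
Hence
\[P^2=2Z^2+W^2-d^2,\qquad s^2-N=W^2-4ZW+d^2,\qquad D=W^2+2ZW+d^2.\]
In particular $Z^2+W^2\le P^2\le2Z^2+W^2$, so $M\le CP$.

\textit{Upper bounds.} If $s<0$ then $r,\de\ge P$, and there is nothing to prove. If $s\ge0$ and $W\ge0$, then $W\le Z$, so $Z\ge P/\sqrt3$ and $A=4ZW-W^2\ge3ZW$. Since $|d^2-A|\le\de^2$ and $d^2A^2\le4\a^2Z^2\le C\de^6$, both $d^2$ and $ZW$ are at most $C\de^2$. If $W<0$, then $0<W^2+4Z|W|+d^2=s^2-N\le\de^2$. This gives $|d|\le\de$, $s|W|\le\de^2$ and $s\ge P/\sqrt2$. The bounds on $W$ and $d$ follow in all cases, and they imply $D\le C\de^2$.

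\textit{Lower bounds when $W\ge0$.} Here $M\ge P/\sqrt2$ and $|\a|=2W|d|\le2D^{3/2}/M$. Also $\big|s|s|-N\big|\le2D$; for $s<0$ this is because $W>Z$. Thus $\La\le\frac32+CD^{3/2}/P$, and $D\ge c\de^2$ when $\La\ge3$.

\textit{Signs.} By the first equation in \eqref{alg}, $W=W(U)$ and $d=d(U)$, where
\[W(x)=\tfrac12\Big(\frac n{4x}+x-s\Big),\qquad d(x)=\tfrac12\Big(\frac n{4x}-3x+s\Big),\]
and $U$ is the least positive root of $W(x)d(x)=\frac12\a$. Both functions decrease from $+\infty$ on $(0,\frac12\sqrt n\,]$, and they have opposite values at the right endpoint. So their product has a first zero $x_0\le\frac12\sqrt n$. If $\a\ge0$, then $U\le x_0$ and $W,d\ge0$, and we are done. Now let $-\frac12<\a<0$, with $\La$ large.

If $s\le\sqrt n$, then $W>0$ and $d^2\le\frac12+4ZW$. Hence $c\de^2\le D\le\frac12+CWP$. It follows that $W\ge cr$ and $|d|\le1/(4W)\le C\de/\La$.

If $s>\sqrt n$, then $d_1=\frac12\sqrt{s^2-n}\ge\frac14\de$, and $W(x_0)=0$. We use the identity
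\[4d_1^2=d(x)^2+W(x)\{2d(x)-3W(x)-4s\}.\]
It gives $d(x_0)=2d_1$, while $d(\frac12\sqrt n)=\frac12(s-\sqrt n)\le d_1$. So $d(x_1)=d_1$ for some $x_1\in(x_0,\frac12\sqrt n\,]$, where $W(x_1)<0$. The identity then gives $3d_1^2\le4s|W(x_1)|$, so $W(x_1)d_1\le-c\La<\frac12\a$. Therefore $x_0<U<x_1$, whence $d\ge\frac14\de$ and $0>W\ge-1/\de=-r/\La$. Finally $D\ge d^2-2P|W|\ge c\de^2$ and $M=s+2W\ge cP$.
\end{proof}

Using $\ell/B=W+\bar B=M-B$, one checks that
\[G(B,t)=0,\qquad BG_\b(B,t)=2D,\qquad G_t(B,t)=s-2B.\]
When $D\ne0$, the root $B$ continues analytically in $t$, and the equation
\begin{equation}\label{formal}
\zeta\,\LL[\b]=G(\b,t)
\end{equation}
has a unique formal solution $\b=\sum_{k\ge0}\zeta^kB_k=\exp\big(\sum_{k\ge0}\zeta^k\ph_k\big)$ with $B_0=B$. Each $B_k$ is a rational function of $B$, $s$ and $\ell$, found recursively. In particular
\begin{equation}\label{first}
\ph_0'=\frac{2B-s}{2D},\qquad \ph_1=\frac{2\ph_0''+(\ph_0')^2}{2D},\qquad B_1=B\ph_1.
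\end{equation}

\subsection{The uniform expansion}
\begin{theorem}\label{main}
There are absolute constants $\La_0$ and $C_0$ with the following property. Suppose that $n\ge1$, $t\in\R$ and $\la>-1$ satisfy
\begin{equation}\label{cond}
\La\ge\La_0\ln\Big(2+\frac1{\la+1}\Big).
\end{equation}
Then, for every $K\ge1$,
\begin{equation}\label{gevrey}
|B_K|+\Big|\b_n(t;\la)-\sum_{k=0}^{K-1}B_k\Big|\le\ka B\Big(\frac{C_0K}{\La}\Big)^{2K}.
\end{equation}
Further, for $K=1,2$,
\begin{equation}\label{diff}
\b_{n+1}-\b_{n-1}=\sum_{k=0}^{K-1}\ph_k'+\O\big(\de^{-1}\La^{-2K}\big).
\end{equation}
\end{theorem}

Equation \eqref{PIV} has no global maximum principle, and $G$ can have three positive roots. The main difficulty is to show that $\b_n$ stays near the chosen root. For this we use $\om$, because the right side of \eqref{PIVom} increases with $\om$ wherever $\om>0$ and $\om+s>0$.

\begin{lemma}\label{local}
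For each $\eta>0$ there is $\rho_1>0$ such that the following holds. Evaluate $B$, $\La$, $\ka$, $\de$ and $r$ at $t_0$, and suppose that \eqref{cond} holds with $\La_0=1/\rho_1$. Then
\[|\ln(\b_n(t)/B)|\le\eta\ka,\qquad |\b_{n+1}(t)-\b_{n-1}(t)|\le\de\qquad\text{for }|t-t_0|\le\rho_1r.\]
\end{lemma}
\begin{proof}
Otherwise there is a sequence $(n,\la,t_0,t_1)$ for which the conclusion fails at $t_1$, while
\begin{equation}\label{seq}
t_1-t_0=o(r),\qquad \La\big/\ln\{2+(\la+1)^{-1}\}\to\infty.
\end{equation}
Then $\La,\de\to\infty$. All algebraic quantities, including $s$ and $P$, are evaluated at $t_0$. We claim that for odd $j\ge1$ with $|j-n|\le2$,
\begin{equation}\label{claim}
\b_j(t_1)=V+o(\de),\qquad \b_{j+1}(t_1)=U+o(\de).
\end{equation}
In proving this we may pass to subsequences.

\textit{Bounds.} Put $T=\de(t-t_1)$, $X=\om/r$, $Y=\chi/\de$ and $g=\ga/\La\le\frac12$. With derivatives in $T$, the system \eqref{sys} becomes
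\begin{equation}\label{XY}
X'=XY-g,\qquad 2Y'=Q-Y^2,\qquad Q=3\ka^2X^2+4\sigma X+E,
\end{equation}
where $\sigma=t/(2P)$ and $E=(\frac14t^2-\NN)/\de^2$. We have $X>0$, $\ka^2X+\sigma>0$ and $\LL[X]=Q-g^2/X^2$.

Let $\sigma_0=s/P$ and $E_0=(s^2-N)/\de^2$. Both lie in $[-1,1]$, and $\ka^2E_0=2\sigma_0^2-1$. For fixed small $\theta>0$ and $|T|\le\theta\La$,
\[|\sigma-\sigma_0|\le\theta\ka^2,\qquad |E-E_0|\le C\theta+o(1),\]
and both differences tend to $0$ for bounded $T$. If $\sigma_0<\frac12$ then $\big|s|s|-N\big|\ge\frac12P^2$, and so $\ka^2\ge\frac12$. Thus, for a suitable absolute $\theta$, we have $Q\ge cX-C$ in either case. Lemma~\ref{apriori}(i) and (iii) now give
\begin{equation}\label{bdd}
X+|Y|\le C\qquad\text{for }|T|\le\tfrac12\theta\La.
\end{equation}

\textit{The limit.} Along a subsequence, $\ka$, $\sigma_0$, $E_0$, $g$, $W/r$ and $d/\de$ converge, and $(X,Y)$ converges locally uniformly. We use the same letters for the limits. The limit is a bounded solution on $\R$ of \eqref{XY} with constant coefficients, and $X$ takes values in
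\[I=\{X\ge0:\ \ka^2X+\sigma_0\ge0\}.\]
Since $\ka>0$ or $\sigma_0>0$, the function $Q(X)$ is strictly increasing on $I$. Hence the equations $XY=g$, $Y^2=Q(X)$ have at most one solution with $X\in I$ and $Y\ge0$. By \eqref{Wd} and Lemma~\ref{algebra}, the limit of $(W/r,d/\de)$ is such a solution. So \eqref{claim} follows once we show that the limit $(X,Y)$ is constant with $Y\ge0$.

Suppose first that $X>0$ everywhere. The function $F(X)=Q(X)-g^2/X^2$ is increasing. Lemma~\ref{apriori}(ii), centred at any $T$, gives $F(X(T))\ge-\pi^2/L^2$ for every $L$. Thus $\sqrt X$ is convex and bounded, hence constant, and $Y=g/X\ge0$.

Suppose instead that $X$ vanishes somewhere. Then $X'=0$ there, so $g=0$ and $X\equiv0$, whence $\sigma_0\ge0$. As $2Y'=E_0-Y^2$ has a solution on $\R$, we have $E_0\ge0$, and so $\sigma_0^2\ge\frac12$. Since $g=0$ means that $(\la+2)/\La\to0$, the definition of $\La$ gives $E_0=1$. Therefore either $Y\equiv1$, as required, or $Y(T)\to-1$ as $T\to-\infty$.

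To exclude the latter, return to the sequence. Its late members would have $Y(T_1)<-\frac12$ at some fixed $T_1$. Decrease $\theta$ so that $\sigma>0$ and $E>\frac12$ for $|T|\le\theta\La$. Then $Y'>0$ whenever $Y=-\frac12$, so $Y<-\frac12$ on $[-\frac12\theta\La,T_1]$. On this interval $(X+2g)'\le-\frac12(X+2g)$. As $X(T_1)>0$, it follows from \eqref{bdd} that
\[2g\exp(\tfrac12T_1+\tfrac14\theta\La)\le C.\]
Hence $\ln\{1/(\la+1)\}\ge c\La$, contrary to \eqref{seq}. This proves \eqref{claim}.

\textit{The relative error.} By \eqref{claim}, at $t_1$ we have $\b_n=B+o(\de)$ and $\b_{n\pm1}=\bar B+o(\de)$, except possibly for $\b_0$ when $n=1$. In that case $\La>N$, and \eqref{Lambda} gives $\La\ge cP^2$, so $\de\ge cP$. Also $M-U=\frac12(M+W+d)\ge cP$. Therefore $U=1/\{4(M-U)\}=o(\de)$, and there is no exception.

If $B\ge\frac12M$, then $\b_n/B=1+o(\de/P)=1+o(\ka)$. Otherwise \eqref{dPI} gives $\b_n=\ell/\{M-B+o(\de)\}$, while $B=\ell/(M-B)$, and the same estimate follows. So the conclusion holds at $t_1$, a contradiction.
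\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Evaluate all algebraic quantities at $t_0$, and write $t=t_0+r\tau$ and $\b_n=Be^{\ka\psi(\tau)}$. Since $\ka/r^2=1/\La$, equation \eqref{PIV} becomes
\begin{equation}\label{normal}
z\,\mathcal A[\psi]=H(\psi,\tau),\qquad z=\La^{-2},
\end{equation}
where $\mathcal A[\psi]=2\psi_{\tau\tau}+\ka\psi_\tau^2$ and $H(\psi,\tau)=\La^{-1}G(Be^{\ka\psi},t_0+r\tau)$.

\textit{Uniformity of $H$.} The function $H$ is entire, $H(0,0)=0$, and $h_0=H_\psi(0,0)=2D/\de^2$ lies in $[c,C]$. We show that $|H|\le C$ for complex $|\psi|,|\tau|\le1$. The first two derivatives of $G(Be^\ph,t_0)$ at $\ph=0$ are $2D=\O(\de^2)$ and
\[12B^2-4sB-4\ell^2/B^2=4(B-\bar B)(2B+\bar B)+4W(B-2\bar B-W)=\O(\de P).\]
The third derivative is $\O(P^2)$ for $|\ph|\le2$, because $B$ and $\ell/B$ are less than $M$. With $\ph=\ka\psi$, these terms contribute $\O(\ka\de^2+\ka^2\de P+\ka^3P^2)=\O(\La)$. Since $s-2B=\bar B-B-W$, we also have
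\[G(Be^\ph,t_0+r\tau)-G(Be^\ph,t_0)=r\tau(s-2B)-2r\tau B(e^\ph-1)+\tfrac14r^2\tau^2=\O(\La).\]

By Cauchy's estimates there is an absolute $\eta\le\frac12$ such that $|H_\psi-h_0|\le\frac12h_0$ for $|\psi|,|\tau|\le\eta$. By contraction there is an absolute $\rho\le\eta$ such that, for $|h|,|\tau|\le\rho$, the equation $H(\Psi,\tau)=h$ has a unique solution $\Psi(h,\tau)$ with $|\Psi|\le\eta$. This solution is holomorphic, is real for real arguments, and has $\Psi(0,0)=0$.

\textit{An approximate solution.} We iterate on shrinking discs, a device familiar from averaging theory \cite{Nei}. Fix $K$, let $z$ be a complex variable, and define
\[\psi_0=\Psi(0,\tau),\qquad \psi_{i+1}=\Psi(z\mathcal A[\psi_i],\tau),\qquad 0\le i\le K.\]
Let $\mathbb D_i$ be the disc $|\tau|\le\rho\{1-i/(2K+2)\}$. If $|\psi_i|\le1$ on $\mathbb D_i$, then $|\mathcal A[\psi_i]|\le96K^2/\rho^2$ on $\mathbb D_{i+1}$. By induction, $\psi_i$ is holomorphic and bounded by $\eta$ for $\tau\in\mathbb D_i$ and
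\[|z|\le z_K:=\rho^3/(96K^2).\]
Also $\psi_i$ agrees with the formal solution of \eqref{normal} up to and including the term in $z^i$. Schwarz's lemma gives $|\psi_{K+1}-\psi_K|\le(|z|/z_K)^{K+1}$ for $|\tau|\le\frac12\rho$. Hence
\begin{equation}\label{residual}
\big|z\mathcal A[\psi_K]-H(\psi_K,\tau)\big|=\big|H(\psi_{K+1},\tau)-H(\psi_K,\tau)\big|\le C(|z|/z_K)^{K+1}.
\end{equation}
Equation \eqref{formal} corresponds to $z=\zeta\La^{-2}$. So the function $\exp\{\ka\psi_K(0,z)\}-1$, which vanishes at $z=0$ and is bounded by $C\ka$, has Taylor coefficients $\La^{2k}B_k/B$ for $1\le k\le K$. Cauchy's estimate gives
\begin{equation}\label{coeff}
|B_K|\le\ka B(CK/\La)^{2K}.
\end{equation}

\textit{Comparison.} Take $\rho_1\le\frac14\rho$ from Lemma~\ref{local}, take $\La_0\ge1/\rho_1$ large, and put $z=\La^{-2}$. Suppose first that $z\le\frac12z_K$, which includes $K=1,2$. In the variable $T=\La\tau$, for $|T|\le\rho_1\La$, the difference $y=\psi-\psi_K$ satisfies
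\[2y''+py'-qy=f,\qquad p=\ka(\psi+\psi_K)_T.\]
Here $q$ is an average of $H_\psi$, so $c\le q\le C$, and $f$ is bounded as in \eqref{residual}. By \eqref{volterra} and Lemma~\ref{local}, $|\ka\psi_T|=|\b_{n+1}-\b_{n-1}|/\de\le1$, so $|p|\le C$. Since $|y|\le1$, Lemma~\ref{linear} gives
\[|y(0)|+|y'(0)|\le C(z/z_K)^{K+1}+Ce^{-c\La}\le(CK/\La)^{2K+2}.\]
The Taylor remainder of $\exp\{\ka\psi_K(0,z)\}$ after the term in $z^{K-1}$ is at most $C\ka(z/z_K)^K$. As $K\le c\La$ here, \eqref{gevrey} follows.

For \eqref{diff}, note that $\b_{n+1}-\b_{n-1}=\de^{-1}\psi_\tau(0)$ and $\psi_\tau(0)=\partial_\tau\psi_K(0,z)+\La y'(0)$. Now apply the same Taylor estimate to $\partial_\tau\psi_K(0,z)$.

If $z>\frac12z_K$, then $CK/\La\ge1$. In this case \eqref{gevrey} follows from \eqref{coeff} and the bound $|\b_n-B|\le C\ka B$ of Lemma~\ref{local}.
\end{proof}

\begin{corollary}\label{expo}
Under \eqref{cond}, with $\La_0$ large enough, truncation at $K=\lfloor\La/(eC_0)\rfloor$ gives $\b_n$ with relative error $\O(e^{-c\La})$. Since $\La>\la+2$, as $\la\to\infty$ this error is $\O(e^{-c\la})$, and $\b_n=B\{1+\O(\la^{-2})\}$, uniformly for all $n\ge1$ and all $t\in\R$.
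\end{corollary}

\begin{remarks}
\begin{enumerate}\item[]
\item For fixed $t$ and $\la$, $\La$ has order $n$. Solving \eqref{Wd} for large $N$ and taking $K=1$ gives
\[\b_n=\frac{t+\sqrt{t^2+12N}}{12}-\frac{3(-1)^n\a}{2\big(\sqrt{t^2+12N}-2t\big)}+\O(n^{-3/2}),\]
with a constant depending on $t$ and $\la$. This agrees with the corrected coefficients $b_1,b_2,b_3$ of \cite[Theorem 1]{CFJ}. For fixed $n$ and $\la$, $\La$ has order $t^2$, so the theorem also contains the expansions as $t\to\pm\infty$.

\item For fixed $n$ and $t$, Corollary~\ref{expo} and \eqref{alg} give, as $\la\to\infty$,
\[\b_n=\begin{cases}\dfrac{n}{4\sqrt{2\la}}+\O(\la^{-3/2}),&n\text{ even},\\[8pt]
\sqrt{\tfrac12\la}+\tfrac14t+\dfrac{t^2+4}{16\sqrt{2\la}}+\O(\la^{-1}),&n\text{ odd}.\end{cases}\]

\item The logarithm in \eqref{cond} has the right order. Take $n=1$ and $\la+1=\exp(-\frac12t^2)$ with $t\to\infty$, so that $\La\sim\frac12\ln\{1/(\la+1)\}$ and $B\sim\frac12t$. Then
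\[\b_1=\frac{\int_0^\infty y^{\la+1}e^{-y^2+ty}\,dy}{\int_0^\infty y^{\la}e^{-y^2+ty}\,dy}\le C(\la+1)\,t\,e^{t^2/4}\to0.\]
\end{enumerate}
\end{remarks}

\section{Asymptotic properties of the recurrence coefficients in the transition region}\label{sec4}
In this section $\la\ge-1+\la_0$ for a fixed $\la_0>0$, on which the constants may depend. For odd $j$, in the notation of Lemma~\ref{eqs}, put
\[\ep=\NN^{-2/3},\qquad t=2\NN^{1/2}+T\NN^{-1/6},\qquad \om=\NN^{-1/6}X,\qquad \xi=\ln X.\]
With primes now denoting $d/dT$, equation \eqref{PIVom} becomes
\begin{equation}\label{inner}
2\xi''+(\xi')^2=F_\ep(X,T):=4X+T-\frac{\ga^2}{X^2}+\ep\big(3X^2+2TX+\tfrac14T^2\big).
\end{equation}
For $\ep=0$ this is the thirty-fourth \p\ equation. Let $R=(1+\ga^2+T^2)^{1/2}$. If $\ep|T|\le\frac12$, then for every $X>0$
\begin{equation}\label{coercive}
X\,\partial_XF_\ep\ge3X+2\ga^2/X^2\ge c.
\end{equation}

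\begin{lemma}\label{P34}
\begin{itemize}\item[]
\item[(i)] Every positive solution $X$ of \eqref{inner} on $\R$, with $\ep\ge0$, satisfies $X+\ga^2/X^2+(\xi')^2\le CR$ wherever $\ep R\le\frac1{10}$.
\item[(ii)] For $\ep=0$ there is exactly one positive solution $X_0=e^{\xi_0}$ on $\R$.
\item[(iii)] There are unique functions $\xi_k(T;\la)$, $k\ge1$, of polynomial growth in $T$, such that $\sum_{k\ge0}\ep^k\xi_k$ solves \eqref{inner} formally. They satisfy $|\xi_k|+|\xi_k'|\le C_kR^{m_k}$, with $C_k$ and $m_k$ independent of $\la$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Where $X\ge\ga$ we have $F_\ep\ge3X-CR$, so $X\le CR$ by Lemma~\ref{apriori}(i). Lemma~\ref{apriori}(ii) gives a point within distance $1$ of $T$ at which $X$ is no larger and $F_\ep\ge-\pi^2$. This forces $\ga^2/X^2\le CR$. Lemma~\ref{apriori}(iii) bounds $\xi'$.

(ii) Fix $\la$ and let $j\to\infty$. By (i), the solutions given by $\om$ have a locally uniform subsequential limit, which proves existence. The difference of two solutions $\xi$ satisfies the equation of Lemma~\ref{linear} on $[-L,L]$, with $f=0$, $A=\O(L^{1/2})$ and $q\ge c$, by (i) and \eqref{coercive}. Its boundary values are $\O(\ln L)$. Letting $L\to\infty$ shows that it vanishes.

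(iii) The equation for $\xi_k$ is
\[2\xi_k''+2\xi_0'\xi_k'-(4X_0+2\ga^2/X_0^2)\xi_k=f_k,\]
where $f_k$ is a polynomial in $T$, $X_0$, $\ga^2/X_0^2$ and $\xi_i,\xi_i'$ with $1\le i<k$. By induction $|f_k|\le C_kR^m$ for some $m\ge1$. The operator on the left maps $R^m$ to a function bounded above by $C_mR^{m-1/2}-cR^m$. Hence a multiple of $C_m'+R^m$ is a barrier for the problem on $[-L,L]$ with zero boundary values. Letting $L\to\infty$ gives a solution. Lemma~\ref{linear} gives its uniqueness and the bound on $\xi_k'$.
\end{proof}

\begin{theorem}\label{window}
For each $J>0$ there are $K\ge0$ and $\theta\in(0,\frac12)$ such that, with $\Xi=\sum_{k=0}^K\NN^{-2k/3}\xi_k(T;\la)$,
\begin{align*}
\b_j&=\tfrac14t+\tfrac12\NN^{-1/6}e^\Xi+\tfrac12\NN^{1/6}\big(\Xi'+\ga e^{-\Xi}\big)+\O(\NN^{-J}),\\
\b_{j+1}&=\tfrac14t+\tfrac12\NN^{-1/6}e^\Xi-\tfrac12\NN^{1/6}\big(\Xi'+\ga e^{-\Xi}\big)+\O(\NN^{-J}),
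\end{align*}
as $\NN\to\infty$, uniformly for odd $j$ and $|T|+\la+2\le\NN^\theta$. The constants depend only on $J$ and $\la_0$.
\end{theorem}
\begin{proof}
By \eqref{sys}, the formulae are exact when $\Xi$ is replaced by $\xi$. Choose $K$ with $\frac23(K+1)\ge J+1$, and let $L=4\NN^\theta$, so that $R\le CL$ for $|T|\le L$. If $\theta$ is small, Lemma~\ref{P34} gives $|\Xi-\xi_0|+|\Xi'-\xi_0'|\le1$ on this interval. By Taylor's theorem in $\ep$, the function $\Xi$ satisfies \eqref{inner} there with error $\O(\ep^{K+1}L^m)$, where $m$ depends only on $K$.

So $y=\xi-\Xi$ satisfies the equation of Lemma~\ref{linear}, with $A=\O(L^{1/2})$, $q\ge c$, $f=\O(\ep^{K+1}L^m)$ and $y(\pm L)=\O(\ln L)$. For $|T|\le\frac14L$ we obtain
\[|y|+|y'|\le CL^{1/2}\big\{\ep^{K+1}L^m+\exp(-cL^{1/2})\ln L\big\}.\]
The resulting error in $\b_j$ and $\b_{j+1}$ is larger by a factor $\O(\NN^{1/6}L)$. It is $\O(\NN^{-J})$ if $\theta$ is small enough.
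\end{proof}

\begin{corollary}\label{global}
Let $\la\ge-1+\la_0$.
\begin{itemize}
\item[(i)] For each $J>0$ there is $\theta>0$ such that, for all large $P$, a fixed number of terms gives $\b_n$ with relative error $\O(P^{-J})$. Theorem~\ref{main} applies when $\La\ge P^\theta$, and Theorem~\ref{window} applies when $\La<P^\theta$.
\item[(ii)] For all $n\ge1$ and $t\in\R$,
\[|\b_n/B-1|\le CP^{-2/3}\La^{-5/3}\le C(n+\la+t^2+1)^{-1/3},\]
and the exponent $\frac13$ cannot be increased.
\end{itemize}
\end{corollary}
\begin{proof}
(i) The case $\La\ge P^\theta$ is \eqref{gevrey} with $2K\theta\ge J$. If $\La<P^\theta$, then $\big|s|s|-N\big|\le\de^2=o(P^2)$, so $s>0$ and $s^2\sim N\sim\frac12P^2$. For the odd index $j\in\{n-1,n\}$,
\[T=2\NN^{1/6}(s^2-\NN)/(s+\NN^{1/2})=\O(\La^{2/3}),\]
and $\la+2\le\La$. So Theorem~\ref{window} applies, and $\b_n\ge cP$ by Lemma~\ref{P34}(i).

(ii) For large $\La$ this is \eqref{gevrey} with $K=1$. For bounded $\La$ and large $P$, both $T$ and $\la$ are bounded. Lemmas~\ref{P34}(i) and \ref{algebra} then show that $\b_n$ and $B$ both equal $\frac12s+\O(P^{1/3})$. For bounded $P$, the parameters lie in a compact set and $B\ge\ell/M\ge c$.

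For sharpness take $\la=-\frac12$, $n=j\to\infty$ and $T$ fixed. Then $2n^{-1/6}(B-\frac14t)$ tends to $\sqrt{\max(T,0)}$, whereas $2n^{-1/6}(\b_n-\frac14t)$ tends to the smooth function $\xi_0'+\ga e^{-\xi_0}$. The two limits differ at some $T$, and there $|\b_n/B-1|$ has exact order $n^{-1/3}$.
\end{proof}

\begin{remarks}
\begin{enumerate}\item[]
\item The function $Y_0=\xi_0'+\ga e^{-\xi_0}$ satisfies $2Y_0''=Y_0^3-TY_0-2\a$, a rescaled second \p\ equation. For fixed $\la$ and $T$, the leading oscillating term in Theorem~\ref{window} is that of \cite{BI03,CKV}; see \cite{WXZ} for the corresponding Gaussian edge problem. What is new is the expansion to all orders, with $\la$ and $T$ allowed to grow.
\item The weight $x^\la\exp(-x^2+tx)$ on $(0,\infty)$ has recurrence coefficients $\b_{2n}+\b_{2n+1}$ and $\b_{2n-1}\b_{2n}$, cf.~\cite{CFJ}. Our expansions therefore carry over to the semiclassical Laguerre polynomials.
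\end{enumerate}
\end{remarks}

\section{Monotonicity of the recurrence coefficients}\label{sec5}
On the evidence of plots, Clarkson and Jordaan \cite[\S5]{CJ} suggested that for $t>0$ the even and odd coefficients both increase beyond some index depending on $t$. We now locate this index. It lies at a distance of order $t$ from $\frac14t^2$. This is outside the \p\ window, whose width has order $t^{2/3}$, but $n/t^2$ still tends to the critical value, so a uniform estimate is needed.

\begin{theorem}\label{threshold}
Fix $\la>-1$ with $\a=\la+\frac12\ne0$, and let
\[n_*(t)=\tfrac14t^2+t\sqrt{2|\a|}+|\a|-\a+\frac1{|\a|}.\]
There are constants $c,C>0$, depending on $\la$, such that for all large $t$:
\begin{itemize}
\item[(i)] $\b_{n+1}>\b_{n-1}$ for every $n\ge n_*+Ct^{-1/2}$;
\item[(ii)] $\b_{n+1}<\b_{n-1}$ if $(-1)^n\a>0$ and $n_*-ct\le n\le n_*-Ct^{-1/2}$.
\end{itemize}
\end{theorem}
\begin{proof}
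Constants here depend on $\la$, and primes denote $d/dt$. Put $w=\sqrt{|\a|/2}$ and $\mu=\frac12(-1)^n\a=\pm w^2$. In the stated ranges $N>s^2$, so the proof of Lemma~\ref{algebra} gives $W>0$. By \eqref{Wd},
\begin{equation}\label{NW}
N=(W+s)(3W+s)-w^4/W^2,\qquad 2B-s=W-\mu/W.
\end{equation}
For fixed $t$, the first relation makes $N$ an increasing function of $W$, and $N=s^2+4sW+\O(1)$ when $W$ is comparable with $w$. So if $c$ is small we need only consider $W\ge\frac12w$. Lemma~\ref{algebra} then gives $r\ge cW$. Hence $\de$ and $\La$ are both at least $cP^{1/2}$, and Theorem~\ref{main} applies.

If $W\ge2w$, then $D\le CWP$, so $\ph_0'\ge c/P$ by \eqref{first} and \eqref{NW}. The error in \eqref{diff} with $K=1$ is $\O(P^{-3/2})$, and thus $\b_{n+1}>\b_{n-1}$.

If $\frac12w\le W\le2w$, then
\[D=2sW+\O(1),\qquad W'=-\frac{s+2W}{4s+6W+2w^4/W^3}=-\tfrac14+\O(s^{-1}).\]
All the quantities in \eqref{first} are rational in $W$ and $s$, so their expansions in $1/s$ may be differentiated. We find
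\[\ph_0''=-\frac{\mu}{8sW^3}+\O(s^{-2}),\qquad \ph_1=-\frac{\mu}{16s^2W^4}+\O(s^{-3}),\qquad \ph_1'=-\frac{\mu}{16s^2W^5}+\O(s^{-3}).\]
Now \eqref{diff} with $K=2$ gives
\[2D(\b_{n+1}-\b_{n-1})=W-\frac\mu W-\frac{\mu}{4sW^4}+\O(s^{-3/2}).\]
This is positive if $\mu<0$. If $\mu=w^2$, the explicit part has $W$-derivative at least $1$ and vanishes at $W=w+1/(8sw^2)+\O(s^{-2})$. By \eqref{NW}, this zero corresponds to
\[N=s^2+4sw+2w^2+1/(2w^2)+\O(s^{-1})=n_*+\a+\O(t^{-1}).\]
Since $dN/dW=4s+\O(1)$, an error $\O(s^{-3/2})$ in $W$ is an error $\O(t^{-1/2})$ in $n$.
\end{proof}

\section{Conclusion}
We have shown that the limits $n\to\infty$, $t\to\pm\infty$ and $\la\to\infty$ of the generalized Freud recurrence coefficients, and their combinations, are cases of one expansion in the parameter $\La$. For $\la$ bounded away from $-1$, this expansion and the one in the transition region give $\b_n(t;\la)$ to every order whenever $n+\la+t^2$ is large. The constants in Theorem~\ref{main} are absolute, but they rest on a compactness argument and we have not computed them. We have not treated the layer in which $\la\to-1$ and \eqref{cond} fails, or the monotonicity threshold for $\la=-\frac12$. Uniform asymptotics of the polynomials $S_n(x;t)$ and their zeros would be the next question to consider.

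\end{document}
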